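\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the Stability of Whitham Shocks in Generalized Ostrovsky Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider discontinuous solutions of the Whitham modulation equations for Ostrovsky equations with negative dispersion and a polynomial nonlinearity whose leading term is defocusing. Such Whitham shocks have been computed in several dispersive models as traveling waves joining two different wave trains, but evidence for their stability has been numerical. We prove that whenever energy minimizing states with different momenta coexist at one wave speed, there is a Whitham shock that is nonlinearly stable, for all time, to localized perturbations. We also solve the associated generalized Riemann problem: data joining two such states through an arbitrarily large localized transition converge, on the scale $x/t$, to the shock. Along the way we show that all energy minimizing wave trains at the speeds considered are nonlinearly stable. No integrability, small amplitude or spectral hypothesis is used. The results apply to the Gardner--Ostrovsky equation in an explicit parameter range, and they give a one-parameter family of stable shocks for the modified Kawahara equation.
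\end{abstract}

\section{Introduction}

Long waves in a rotating fluid are commonly modeled by
\begin{equation}\label{e:GO}
(u_t+uu_x+\nu u^2u_x+\beta u_{xxx})_x=\gamma u,\qquad \gamma>0,
\end{equation}
known as the Ostrovsky equation when $\nu=0$ and as the Gardner--Ostrovsky equation otherwise \cite{ORS}. Slow modulations of its periodic traveling waves are expected to obey Whitham's equations, a system of conservation laws for the wave number $k$ and the momentum $P$. For $\nu=0$, Johnson, Oregero \& Perkins \cite{JOP} derived this system at arbitrary amplitude and proved that its strict hyperbolicity or ellipticity decides spectral stability near the origin.

Like any system of conservation laws, a Whitham system has shocks, and Whitham \cite{W65,W74} raised the possibility that they describe actual solutions. In the KdV equation a jump instead spreads into an expanding fan \cite{EH}. Sprenger \& Hoefer \cite{SH} found numerically that equations with a higher order profile equation behave differently. They possess traveling waves joining a wave train to a second wave train or to a constant state, and the end states satisfy the Rankine--Hugoniot conditions of the Whitham system. These \emph{Whitham shocks} have been studied further by computation and by local bifurcation analysis \cite{BLRS,GNST,SBS}. To our knowledge, none has been proved stable.

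One obstacle is that even the end states are difficult. The nonlinear stability of KdV cnoidal waves to localized perturbations was established only this year, by Bukieda \& de Rijk \cite{BdR}. Their method applies to general Hamiltonian systems under a spectral hypothesis, which they verify for KdV using its integrability. It does not treat fronts or large perturbations.

\medskip
Our aim is to construct Whitham shocks in equations with no known integrable structure, to prove that they are stable for all time, and to show that they emerge from large data.
\medskip

We work with
\begin{equation}\label{e:main}
(u_t+F'(u)_x-u_{xxx})_x=u,
\end{equation}
where $F(u)=\mathcal O(u^3)$ is a real polynomial of even degree $d\ge4$ with positive leading coefficient. When $\beta<0<\nu$, equation \eqref{e:GO} scales to \eqref{e:main} with $F=u^3/6+\nu u^4/12$, the new $\nu$ being $\nu\sqrt{\gamma|\beta|}$. Writing $y=x-ct$, $u=v_y$ and $W(u)=F(u)-cu^2/2$, we study \eqref{e:main} in the form
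\begin{equation}\label{e:v}
v_{yt}=\E(v):=v''''-W'(v')'+v.
\end{equation}
Here $\E$ is the variational derivative associated with the energy density in the moving frame,
\[
\ell(v)=\tfrac12(v'')^2+W(v')+\tfrac12v^2.
\]
Let $\av{\cdot}$ denote the mean over a period, and set
\[
e=e(c)=\inf\left\{\av{\ell(v)}:\ v\in H^2_{\rm loc}(\R)\text{ periodic, of any period}\right\}.
\]
The function $e$ is finite, concave and nonincreasing. It vanishes for $c\ll0$, where $W\geq0$, and small multiples of $\sin y$ show that it is negative for $c>2$. Hence $c_M=\max\{c:e(c)=0\}$ exists and $c_M\le2$.

\begin{definition}
A \emph{ground state} is a periodic function $A$ with $\av{\ell(A)}=e$. Its momentum is $P(A)=\frac12\av{(A')^2}$. In particular, $0$ is a ground state exactly when $e=0$. A speed $c$ is \emph{admissible} if $c>c_M$ or if $c=c_M\in(-2,2)$. An admissible speed is a \emph{Maxwell speed} if its ground states do not all have the same momentum.
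\end{definition}

A localized perturbation shifts the phase of a wave train by different amounts in different places. We therefore use, for $L\ge1$, the local orbital distance
\[
d_L(v,A;y)=\min_{s\in\R}\|v-A(\cdot+s)\|_{H^2(y-L,y+L)}.
\]
All perturbations of $v$ belong to $H^\infty(\R)$, and their size is measured in the energy space $H^2(\R)$. The corresponding solutions are global by Proposition \ref{p:cauchy} below.

\begin{theorem}[Wave trains]\label{t:train}
At every admissible speed there are finitely many ground states up to translation, and at least one is nonzero. Every ground state $A$ is a smooth stationary solution of \eqref{e:v}. For all $L\ge1$ and $\eps>0$ there is a $\delta>0$ such that $\|v(0)-A\|_{H^2(\R)}\le\delta$ implies
\[
d_L(v(t),A;y)\le\eps\qquad\text{for all }t,y\in\R.
\]
\end{theorem}

Our main results are the next two theorems.

\begin{theorem}[Stable Whitham shocks]\label{t:shock}
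Let $c$ be a Maxwell speed. There are ground states $A,B$ with $P(A)>P(B)$, and a nonempty set $\mathcal Q$ of smooth stationary solutions of \eqref{e:v}, compact in $H^2_{\rm loc}$ modulo translations, with the following properties.
\begin{enumerate}
\item[(1)] Every $Q\in\mathcal Q$ satisfies $d_1(Q,A;y)\to0$ as $y\to-\infty$ and $d_1(Q,B;y)\to0$ as $y\to+\infty$. The jump from $A$ to $B$ satisfies the Rankine--Hugoniot conditions of the Whitham system with shock speed $c$.
\item[(2)] Given $Q\in\mathcal Q$, $L\ge1$ and $\eps>0$, there are $\delta,M>0$ such that, if $\|v(0)-Q\|_{H^2(\R)}\le\delta$, then for every $t\in\R$ there are $s=s(t)\in\R$ and $\widetilde Q\in\mathcal Q$ with
\begin{equation}\label{e:stab}
\sup_{y\le s-M}d_L(v(t),A;y)\le\eps,\quad
\sup_{y\ge s+M}d_L(v(t),B;y)\le\eps,\quad
\|v(t)-\widetilde Q\|_{H^2(s-M,s+M)}\le\eps.
\end{equation}
Moreover, $s(t)=o(t)$ as $|t|\to\infty$.
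\end{enumerate}
\end{theorem}

\begin{theorem}[Generalized Riemann problem]\label{t:riemann}
Let $A,B$ be any two ground states at the same admissible speed. Let $V$ be smooth, equal to a translate of $A$ for $y\ll0$ and to a translate of $B$ for $y\gg0$. Let $v(0)-V\in H^\infty(\R)$ be of arbitrary size, and fix $L\ge1$ and $\eps>0$.
\begin{enumerate}
\item[(1)] There is an $N$, independent of $t$, such that for all $y$ outside $N$ unit intervals, $d_L(v(t),G;y)\le\eps$ for some ground state $G$.
\item[(2)] Outside a set of $y$ of measure $o(t)$ as $|t|\to\infty$, this ground state has momentum $P(A)$ if $y<0$ and momentum $P(B)$ if $y>0$.
\end{enumerate}
In particular, in the original variables and for each $S\ne0$, as $\lambda\to\infty$ we have
\[
\tfrac12u(\lambda X,\lambda S)^2\longrightarrow P(A)\mathbf 1_{X<cS}+P(B)\mathbf 1_{X>cS}\qquad\text{in }\mathcal D'(\R_X).
\]
\end{theorem}

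The hypothesis of Theorem \ref{t:shock} can be verified by hand, for both kinds of Whitham shock.

\begin{theorem}\label{t:examples}
\begin{enumerate}
\item[(1)] For the Gardner--Ostrovsky equation with $\beta<0$ and
\[
\tfrac1{24}<\nu\sqrt{\gamma|\beta|}<\tfrac29,
\]
$c_M$ is a Maxwell speed. The shock joins a nonzero wave train $A$ to the rest state $B=0$.
\item[(2)] For $F=u^4/4-\alpha u^6/6+u^8/8$, every $c>2$ sufficiently close to $2$ is a Maxwell speed for some $\alpha>0$. The shock joins two distinct nonzero wave trains.
\end{enumerate}
\end{theorem}

\begin{remark}
The signs in \eqref{e:main} are essential to our method. We prove nothing for $\beta>0$ or for $\nu=0$, where the energy is unbounded below, nor for Whitham shocks between states that are not ground states. Theorem \ref{t:shock} gives stability of the set $\mathcal Q$, whose members share their speed and end states. We do not claim that it is a single orbit. Theorem \ref{t:riemann} identifies the limiting states by their momenta, so it singles out $A$ or $B$ unless another ground state has the same momentum. The rest state is always singled out.
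\end{remark}

The proofs write the conserved relative energy as the total mass of a nonnegative measure that vanishes only on ground states. A solution can then contain only boundedly many defects, and conservation of momentum locates them. The variational tools have a long history. The bounds in Lemma \ref{l:bound} and the function $\pi$ in Lemma \ref{l:pi} follow Leizarowitz \& Mizel \cite{LM}; see also \cite{MZ}. Reflection at zeros was used for energies of this form by M\"uller \cite{Mu}. Minimizing connections are familiar from Mather's theory \cite{Ma} and, between equilibria, for fourth order equations \cite{Sm}. Fronts between patterns at a Maxwell point were discussed by Pomeau \cite{Po}. Deducing stability from the compactness of minimizing sequences is due to Cazenave \& Lions \cite{CL}.

Section \ref{s:basic} records the conservation laws and jump conditions. Section \ref{s:ground} classifies the ground states, and Section \ref{s:conn} constructs the shock profiles. Theorems \ref{t:train}--\ref{t:riemann} are proved in Section \ref{s:proof}, and Theorem \ref{t:examples} in Section \ref{s:ex}. Section \ref{s:kawa} extends the results to a fifth order equation of the type considered in \cite{SBS,SH}. The Cauchy problem is treated in Appendix \ref{s:cauchy}.

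\medskip\noindent
{\bf Notation:} We write $\xi_v=(v,v')$, and call $I_v(a,b)=\int_a^b(\ell(v)-e)\,dy$ the \emph{action} of $v$ on $(a,b)$. The norm of $L^2(\R)$ is $\|\cdot\|$. When counting ground states or comparing end states, we identify translates.

\section{Basic Properties of the Equation}\label{s:basic}

\subsection{Conservation Laws \& Conserved Quantities}

Multiplying \eqref{e:v} by $u=v_y$ gives the momentum law
\begin{equation}\label{e:mom}
\left(\tfrac12u^2\right)_t=J_y,\qquad J=J_0+\left(\tfrac12u^2\right)_{yy},\qquad
J_0=\tfrac12v^2+W(u)-uW'(u)-\tfrac32u_y^2.
\end{equation}
Thus $J$ is a first integral of the profile equation $\E(v)=0$, and $J=\av{J_0}$ on a periodic profile.

Call $V$ a \emph{background} if it is bounded together with all its derivatives and $\E(V)$ has compact support. For $z\in H^\infty(\R)$, integration by parts shows that
\begin{equation}\label{e:H}
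\begin{aligned}
\mathcal H_V(z)&:=\lim_{-a,\,b\to\infty}\int_a^b\big(\ell(V+z)-\ell(V)\big)\,dy\\
&=\int_\R\Big(\tfrac12(z'')^2+\tfrac12z^2+W(V'+z')-W(V')-W'(V')z'+\E(V)z\Big)dy.
\end{aligned}
\end{equation}
If $\E(V)=0$, then $|\mathcal H_V(z)|\le C\|z\|_{H^2}^2$ for $\|z\|_{H^2}\le1$.

\begin{proposition}\label{p:cauchy}
For every background $V$ and $z_0\in H^\infty(\R)$, equation \eqref{e:v} has a unique solution $v=V+z$ with $z\in C(\R;H^\infty(\R))$ and $z(0)=z_0$. The relative energy $\mathcal H_V(z(t))$ is constant.
\end{proposition}

The proof is given in Appendix \ref{s:cauchy}.

\subsection{The Whitham Modulation Equations \& Their Shocks}

In slow variables $(X,S)$, conservation of waves and the average of \eqref{e:mom} read
\begin{equation}\label{e:whitham}
k_S+(ck)_X=0,\qquad P_S+(cP-J)_X=0.
\end{equation}
For $F=u^3/6$ this is the system of \cite{JOP} with $\beta=-1$ and $\gamma=1$. The rest state is assigned $k=P=J=0$. The Rankine--Hugoniot conditions for a shock of speed $c_*$ are
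\begin{equation}\label{e:RH}
c_*[k]=[ck],\qquad c_*[P]=[cP-J].
\end{equation}
They hold with $c_*=c$ whenever the two states have the same $c$ and the same $J$. We will see that $J=e(c)$ on every ground state.

\section{Ground States \& the Excess Energy}\label{s:ground}

\subsection{The Excess Measure}

Since $W$ is coercive, there are $C_0,R_0>0$ such that
\begin{equation}\label{e:coer}
\ell-e\ge\tfrac14(v'')^2-C_0\ \text{ everywhere},\qquad
\ell-e\ge\tfrac14(v'')^2+1\ \text{ where }|\xi_v|\ge R_0.
\end{equation}
The number $e$ is concave, hence continuous, in $c$ and the coefficients of $F$. The constants in \eqref{e:coer} and in the next lemma are locally uniform in these parameters.

\begin{lemma}\label{l:bound}
Let $v\in H^2(a,b)$ with $|\xi_v(a)|,|\xi_v(b)|\le R$. Then $I_v(a,b)\ge-C(R)$. If $I_v(a,b)\le K$, then $|\xi_v|$, and the $H^2$ norm of $v$ on each subinterval of length at most one, are bounded by $C(R,K)$.
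\end{lemma}

\begin{proof}
We may take $R\ge R_0$. Appending a cubic on $[b,b+1]$ closes $v$ up into a periodic function, whose action over a period is nonnegative. This gives the lower bound. Applying it to the complementary pieces shows that any subinterval with $|\xi_v|\le R$ at both ends has action at most $K+2C(R)$. By \eqref{e:coer}, on each component of $\{|\xi_v|>R\}$ both the length and $\int(v'')^2$ are then bounded. Hence $|\xi_v|\le R'$ for some $R'=R'(R,K)$. Now every subinterval has action at most $K+2C(R')$, and \eqref{e:coer} finishes the proof.
\end{proof}

\begin{lemma}\label{l:pi}
There is a continuous $\pi:\R^2\to\R$ with $\pi(0,p)=0$ for all $p$, such that
\[
\mu_v(a,b):=I_v(a,b)-\pi(\xi_v(b))+\pi(\xi_v(a))\ge0\qquad\text{for all }v\in H^2(a,b).
\]
\end{lemma}

\begin{proof}
Let $\varphi(\xi)$ be the infimum of $I_v(0,T)$ over all $T\ge1$ and $v\in H^2(0,T)$ with $\xi_v(0)=0$ and $\xi_v(T)=\xi$. By Lemma \ref{l:bound}, $\varphi$ is locally bounded, and for $\xi$ in a bounded set the nearly optimal $v$ are uniformly bounded in $H^2(T-1,T)$. Adding a cubic on this interval moves the endpoint from $\xi$ to $\tilde\xi$ at a cost $\mathcal O(|\xi-\tilde\xi|)$. Thus $\varphi$ is continuous. Concatenation gives
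\[
\varphi(\xi_v(b))-\varphi(\xi_v(a))\le I_v(a,b).
\]
The reflection $v\mapsto-v(-\cdot)$ preserves the action, reverses the direction of travel, and replaces $\xi=(v,v')$ by $\xi^*=(-v,v')$. So the same inequality holds for the function $-\varphi(\xi^*)$. Take $\pi(\xi)=\frac12(\varphi(\xi)-\varphi(\xi^*))$.
\end{proof}

Since $\mu_v$ is additive and continuous in the endpoints, it defines a nonnegative measure without atoms. We call it the \emph{excess} of $v$. Ground states have zero excess, and
\begin{equation}\label{e:zeros}
\mu_v(a,b)=I_v(a,b)\qquad\text{if }v(a)=v(b)=0.
\end{equation}
If $v_n\rightharpoonup v$ in $H^2(a,b)$, then $v_n\to v$ in $C^1[a,b]$, and so
\begin{equation}\label{e:lsc}
\mu_{v_n}(a,b)=\mu_v(a,b)+\tfrac12\|v_n''-v''\|^2_{L^2(a,b)}+o(1).
\end{equation}

Let $\X$ be the set of $v\in H^2_{\rm loc}(\R)$ with $\xi_v$ bounded and $\mu_v(\R)<\infty$. For such $v$ the actions $I_v(a,b)$ are bounded. By \eqref{e:coer}, the set $\{|\xi_v|\le R_0\}$ is then unbounded in both directions, and Lemma \ref{l:bound} gives
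\begin{equation}\label{e:uloc}
\sup_y\|v\|_{H^2(y,y+1)}\le C(K)\qquad\text{if }v\in\X\text{ and }\mu_v(\R)\le K.
\end{equation}
If $v\in\X$ minimizes the action under compactly supported variations, as it does when $\mu_v=0$, then $\E(v)=0$. In that case $v$ is real analytic, and all its derivatives are bounded by \eqref{e:uloc} and the equation. For ground states these bounds are locally uniform in $c$ and $F$: apply Lemma \ref{l:bound} over many periods, starting at a point where $|\xi_v|\le R_0$.

\subsection{Structure of the Ground States}

\begin{lemma}\label{l:struct}
\begin{enumerate}
\item[(1)] Every ground state satisfies $J=e$.
\item[(2)] If $v(a)=v(b)=0$ and $I_v(a,b)=0$, then $v|_{[a,b]}$ is the restriction of a ground state that is odd about $a$ and $b$.
\item[(3)] A nonzero ground state $A$ has zeros, is odd about each of them, and they are all simple.
\end{enumerate}
\end{lemma}

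\begin{proof}
Differentiating $\av{\ell(A(\lambda\,\cdot))}$ at $\lambda=1$ gives $\av{2(A'')^2+A'W'(A')}=0$. Hence $J=\av{J_0}=\av{\ell(A)}=e$. For (2), repeated odd reflection extends $v$ to a periodic function in $H^2_{\rm loc}$ with $\av{\ell}=e$.

For (3), the profile equation gives $\av A=0$, so $A$ has zeros. By \eqref{e:zeros}, part (2) and analyticity, $A$ is odd about each of them. If a zero $a$ were not simple, then $A=A'=A''=0$ at $a$, and so $e=J=0$. Let $T$ be a period. The $2T$-periodic function equal to $A$ on $[a,a+T]$ and to $0$ on $[a+T,a+2T]$ would be a ground state. It is not analytic, a contradiction.
\end{proof}

It follows that a nonzero ground state has the same slope $p>0$ at all its upward zeros. Since $J=e$, its Cauchy data there are
\begin{equation}\label{e:data}
(A,A',A'',A''')=\Big(0,\ p,\ 0,\ \frac{e-W(p)+pW'(p)}{p}\Big).
\end{equation}
Thus $p$ determines $A$ up to translation.

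\begin{lemma}\label{l:recog}
Suppose that $e<0$ or $c>-2$. Then $v$ is a ground state in each of the following cases:
\begin{enumerate}
\item[(i)] $v\in\X$ and $\mu_v=0$;
\item[(ii)] $v$ is a locally uniform limit of ground states $A_n$ for parameters $(c_n,F_n)\to(c,F)$.
\end{enumerate}
In case (ii), if $v\ne0$, the slopes and momenta of the $A_n$ converge to those of $v$.
\end{lemma}

\begin{proof}
In both cases $v$ solves the profile equation and has bounded derivatives. In case (ii) the convergence holds in $C^\infty_{\rm loc}$. If $v$ tends to zero with its derivatives along a half-line, then $e=0$. This follows in case (i) because the actions are bounded, and in case (ii) because $J(v)=e$. In particular the claim holds if $v\equiv0$, so assume $v\not\equiv0$.

Suppose that $v$ does not change sign on some half-line. As $v=(W'(v')-v''')'$ is the derivative of a bounded function, it is integrable there, and so it tends to zero with all its derivatives. Hence $e=0$ and $c>-2$. Now $v$ solves the linear equation $v''''-W''(v')v''+v=0$. Translate $v$ to infinity along the half-line, normalizing its Cauchy data to have unit length. A subsequence converges to a nonzero solution of $h''''+ch''+h=0$ that has one sign on $\R$. This is impossible, because for $c>-2$ the characteristic polynomial has no real root.

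Therefore $v$ changes sign at two points $a<b$. In case (i), $I_v(a,b)=0$ by \eqref{e:zeros}. In case (ii), $a$ and $b$ are limits of zeros of $A_n$, between which the action of $A_n$ vanishes, so again $I_v(a,b)=0$. By Lemma \ref{l:struct}(2) and analyticity, $v$ is a ground state. Its zeros are simple, so the half-periods, slopes and momenta converge.
\end{proof}

For periodic $v$ we have $\av{(v'')^2+v^2}\ge2\av{(v')^2}$, whence
\begin{equation}\label{e:lower}
\av{\ell(v)}\ge\av{\left(1-\tfrac c2\right)(v')^2+F(v')}.
\end{equation}
For $c<2$, nonzero ground states therefore have \emph{amplitude} $\max|A'|$ bounded below by a positive constant, locally uniformly in $c$.

\begin{proposition}\label{p:finite}
At an admissible speed there is a nonzero ground state, and there are only finitely many.
\end{proposition}

\begin{proof}
\emph{Existence.} First let $e<0$. For every $T$ there is a function with $I_v(0,T)\le1$, since the average of $I_v(y,y+T)$ over $y$ is $T(\av{\ell(v)}-e)$ for periodic $v$. For large $T$, remove from $[0,T]$ the initial and final intervals on which $|\xi_v|>R_0$. Their action is at least their length, while the remaining action is at least $-C(R_0)$. So the removed length is bounded, and the remaining action is at most $1$. On what remains, $v$ obeys the bounds of Lemma \ref{l:bound} and has total excess $\mathcal O(1)$. Some subinterval of length $\sqrt T$ has excess $\mathcal O(T^{-1/2})$. Centering it and letting $T\to\infty$, we obtain from \eqref{e:lsc} a function in $\X$ with zero excess. It is a ground state by Lemma \ref{l:recog}, and it is nonzero because $e<0$.

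If $c=c_M\in(-2,2)$, take ground states $A_n$ at speeds $c_n\downarrow c_M$, translated so that $|A_n'|$ is maximal at $0$. By Lemma \ref{l:recog} and the lower bound on amplitudes, a subsequence converges to a nonzero ground state.

\emph{Finiteness.} Let $\Sigma\subset(0,\infty)$ be the set of slopes of nonzero ground states. The limiting argument just used shows that $\Sigma$ is compact; when $e<0$ the limit is automatically nonzero. Let $p_0$ be an accumulation point of $\Sigma$. For $p$ near $p_0$, let $v_p$ solve the profile equation with data \eqref{e:data} at $y=0$, and let $T(p)$ be its first positive zero. This zero is simple, so $T(p)$ and $v_p''(T(p))$ are analytic in $p$. The latter vanishes on $\Sigma$, hence for all $p$ near $p_0$.

Put $\Theta(p)=I_{v_p}(0,T(p))$. At both ends $v_p=v_p''=0$. Also $\partial_pv_p=0$ at $y=0$, and $\partial_pv_p=-v_p'T'(p)$ at $y=T(p)$. The first variation formula gives
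\[
\Theta'(p)=\big(\ell(v_p)-e-v_p'(W'(v_p')-v_p''')\big)\big|_{y=T(p)}\,T'(p)=(J-e)T'(p)=0.
\]
So $\Theta\equiv0$, and Lemma \ref{l:struct}(2) shows that $\Sigma$ contains a neighborhood of $p_0$. The set of accumulation points of $\Sigma$ is thus both open and compact in $\R$. It is therefore empty, and $\Sigma$ is finite.
\end{proof}

\subsection{Functions of Small Excess}

For the rest of this section, and in Sections \ref{s:conn} and \ref{s:proof}, $c$ is admissible.

\begin{lemma}\label{l:small}
Given $K$, $L\geq1$ and $\eps>0$, there are $\eta>0$ and $L'\ge L$ with the following property. If $v\in\X$, $\mu_v(\R)\le K$ and $\mu_v(y-L',y+L')\le\eta$, then $d_L(v,G;y)<\eps$ for some ground state $G$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $v_n$ with $y=0$, $\eta=1/n$ and $L'=n$. By \eqref{e:uloc} and \eqref{e:lsc}, a subsequence converges strongly in $H^2_{\rm loc}$ to a function in $\X$ with zero excess. This is a ground state by Lemma \ref{l:recog}, a contradiction.
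\end{proof}

By analyticity and Proposition \ref{p:finite}, there is a $\rho>0$ such that all translates of two different ground states are at least $3\rho$ apart in $H^2(-1,1)$. Since $d_L\ge d_1$ and $d_L$ is continuous in $y$, connectedness gives the following principle.

\begin{quote}
(C)\quad If at every $y$ in an interval we have $d_L(v,G;y)\le\rho$ for some ground state $G$, then $G$ is the same throughout the interval.
\end{quote}

Together with Lemma \ref{l:small}, this shows that each $v\in\X$ has \emph{end states} $v_\pm$. These are the ground states with $d_L(v,v_\pm;y)\to0$ as $y\to\pm\infty$, for every $L$.

\section{Minimal Shock Profiles}\label{s:conn}

Let $c$ be a Maxwell speed, and let $\mathcal B$ be the set of ground states of least momentum. Call $v\in\X$ a \emph{connection} if $v_-\notin\mathcal B$ and $v_+\in\mathcal B$. Gluing two ground states produces a connection, so
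\[
\sigma=\inf\{\mu_v(\R):v\text{ is a connection}\}<\infty.
\]
For a connection $v$, let $s(v)$ be the largest $y$ with $d_1(v,v_+;y)=\rho$. At this point $v$ is at distance at least $\rho$ from every ground state. By Lemma \ref{l:small} there are $\eta_0,L_0>0$ such that
\begin{equation}\label{e:core}
\mu_v\big(s(v)-L_0,\ s(v)+L_0\big)>\eta_0\qquad\text{whenever }\mu_v(\R)\le\sigma+1.
\end{equation}

\begin{proposition}\label{p:compact}
Let $v_n$ be connections with $s(v_n)=0$ and $\mu_{v_n}(\R)\to\sigma$. A subsequence converges in $H^2_{\rm loc}$ to a connection $Q$ with $\mu_Q(\R)=\sigma$. Along this subsequence, for every $L\geq1$ and $0<\eps\le\rho$ there is an $M$ such that, for all large $n$,
\[
d_L(v_n,Q_\pm;y)\le\eps\qquad\text{for }\pm y\ge M.
\]
In particular $(v_n)_\pm=Q_\pm$ for large $n$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we have $(v_n)_+=B$ for a fixed $B\in\mathcal B$, and $v_n\rightharpoonup Q$ in $H^2_{\rm loc}$. Here $Q\in\X$ and $\mu_Q(\R)\le\sigma$. By weak lower semicontinuity, $d_1(Q,B;y)\le\rho$ for $y\ge0$. Thus $Q_+=B$.

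Suppose that $Q_-\in\mathcal B$. Given $\theta>0$, choose $y_0<-L_0$ and a translate $G$ of $Q_-$ with $|\xi_Q(y_0)-\xi_G(y_0)|<\theta$. The same inequality holds with $v_n$ in place of $Q$ for large $n$. Let $\tilde v_n$ equal $v_n$ for $y\le y_0$ and $G$ for $y\ge y_0+1$. In between, let it equal $G$ plus the cubic that makes it $C^1$. Since $\mu_G=0$ and $\pi$ is continuous, the excess of $\tilde v_n$ on $(y_0,y_0+1)$ is less than $\eta_0/2$ if $\theta$ is small. Now $\tilde v_n$ is a connection, and \eqref{e:core} gives
\[
\mu_{\tilde v_n}(\R)\le\mu_{v_n}(\R)-\eta_0/2<\sigma
\]
for large $n$. This contradiction shows that $Q$ is a connection, and so $\mu_Q(\R)=\sigma$.

By \eqref{e:lsc}, both $\frac12\|v_n''-Q''\|^2_{L^2(-M,M)}$ and $\mu_{v_n}(\{|y|>M\})$ have upper limit at most $\mu_Q(\{|y|>M\})$ as $n\to\infty$. This bound tends to zero as $M\to\infty$. Hence the convergence is strong in $H^2_{\rm loc}$. Moreover, for large $M$ and then large $n$, Lemma \ref{l:small} places $v_n$ within $\eps$ of a ground state at every $y$ with $|y|\ge M$. At $y=\pm M$ this ground state is $Q_\pm$, by the convergence. By (C), it is $Q_\pm$ on the whole half-line.
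\end{proof}

Fix one minimizer, let $A$ and $B$ be its left and right end states, and define
\[
\mathcal Q=\{Q\in\X:\ Q_-=A,\ Q_+=B,\ \mu_Q(\R)=\sigma\}.
\]
Then $P(A)>P(B)$, and $\mathcal Q$ is compact modulo translations by Proposition \ref{p:compact}. Compactly supported variations do not change end states, so each $Q\in\mathcal Q$ minimizes the action under such variations. It therefore solves $\E(Q)=0$ and is a background. Finally, $J(A)=J(B)=e$, so \eqref{e:RH} holds with $c_*=c$. This proves Theorem \ref{t:shock}(1).

\section{Proofs of Theorems \ref{t:train}--\ref{t:riemann}}\label{s:proof}

Let $V\in\X$ be a background and let $v=V+z$ be a solution. The function $\pi$ is uniformly continuous on bounded sets, and $\xi_z\to0$ at infinity. Hence \eqref{e:H} and Proposition \ref{p:cauchy} give
\begin{equation}\label{e:cons}
\mu_{v(t)}(\R)=\mu_V(\R)+\mathcal H_V(z(0)),\qquad v(t)_\pm=V_\pm\qquad\text{for all }t\in\R.
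\end{equation}
We assume throughout, as we may, that $\eps\le\rho$.

\subsection{Nonlinear Stability}

\begin{proof}[Proof of Theorem \ref{t:train}]
Only the stability remains to be shown. By \eqref{e:cons}, $\mu_{v(t)}(\R)\le C\delta^2$. For small $\delta$, Lemma \ref{l:small} places $v(t)$ within $\eps$ of a ground state at every $y$. By (C), this ground state is the end state $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:shock}(2)]
By \eqref{e:cons}, $v(t)$ has end states $A,B$ and excess at most $\sigma+C\delta^2$. It suffices to find $\eta,M>0$ such that every $v\in\X$ with these end states and $\mu_v(\R)\le\sigma+\eta$ satisfies \eqref{e:stab} with $s=s(v)$.

If the first two bounds failed for all $\eta$ and $M$, counterexamples with $\eta=1/n$ and $M=n$ would contradict Proposition \ref{p:compact}. So fix $\eta$ and $M$ for which they hold. The $H^2_{\rm loc}$ convergence in the same proposition gives the third bound after decreasing $\eta$.

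The estimate $s(t)=o(t)$ follows from \eqref{e:stab}, from $P(A)\ne P(B)$, and from Theorem \ref{t:riemann}(2). The proof of the latter, given next, applies to every background in $\X$, and in particular to $V=Q$.
\end{proof}

\subsection{The Generalized Riemann Problem}

\begin{proof}[Proof of Theorem \ref{t:riemann}]
The background $V$ belongs to $\X$, so $\mu_{v(t)}(\R)=K$ is finite and independent of $t$.

\emph{Step 1: defects.} Take $\eta,L'$ from Lemma \ref{l:small}. A $2L'$-separated set of points $y$ with $\mu_{v(t)}(y-L',y+L')>\eta$ has at most $K/\eta$ elements. So all such points are covered by at most $K/\eta$ intervals of length $4L'$. This proves (1). By (C), on each of the at most $K/\eta+1$ complementary intervals, $v(t)$ is $\eps$-close to one fixed ground state.

\emph{Step 2: averaging.} Let $G(y,t)$ be a ground state minimizing $d_1(v(t),G;y)$, with ties broken in a fixed order. Let $g$ denote either $u^2/2$ or $J_0$, and let $\bar g(G)$ be its mean on $G$. Thus $\bar g(G)=P(G)$ in the first case and $\bar g(G)=e$ in the second. We claim that for each $\chi\in C_c^\infty(\R)$,
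\begin{equation}\label{e:avg}
\sup_{t,y_0}\left|\frac1\lambda\int\chi\Big(\frac{y-y_0}\lambda\Big)\big(g(y,t)-\bar g(G(y,t))\big)\,dy\right|\longrightarrow0\qquad\text{as }\lambda\to\infty.
\end{equation}
Given $\theta>0$, choose $L_1$ so large that, for every ground state, all averages of $g$ over intervals of length $2L_1$ are within $\theta$ of the mean. By \eqref{e:uloc}, $g$ is uniformly bounded in $L^1$ on unit intervals. So replacing $g$ by its running average over $(y-L_1,y+L_1)$ changes the expression in \eqref{e:avg} by $\mathcal O(L_1/\lambda)$. This running average is bounded and depends continuously on $v$ in $H^2(y-L_1,y+L_1)$. Apply Step 1 with $L=L_1$ and a sufficiently small $\eps$. It shows that the running average is within $2\theta$ of $\bar g(G(y,t))$, except on a set of $y$ whose measure is bounded independently of $t$. Hence the upper limit in \eqref{e:avg} is $\mathcal O(\theta)$, which proves the claim.

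\emph{Step 3: momentum.} By \eqref{e:mom}, and by \eqref{e:avg} for $g=J_0$,
\[
\frac d{dt}\int\chi\Big(\frac{y-y_0}\lambda\Big)\frac{u^2}2\,dy
=-\frac1\lambda\int\chi'\Big(\frac{y-y_0}\lambda\Big)(J_0-e)\,dy+\mathcal O(\lambda^{-2})=o(1)
\]
as $\lambda\to\infty$, uniformly in $t$ and $y_0$. Integrating in time and using \eqref{e:avg} for $g=u^2/2$, we find
\begin{equation}\label{e:transport}
\frac1\lambda\int\chi\Big(\frac{y-y_0}\lambda\Big)\big(P(G(y,t))-P(G(y,0))\big)\,dy=o(1)\Big(1+\frac{|t|}\lambda\Big),
\end{equation}
again uniformly. Take $\chi$ supported in $(-1,1)$ with $\int\chi=1$, fix $\theta>0$, and put $\lambda=\theta|t|$.

There is an $M_0$ with $G(y,0)=B$ for $y\ge M_0$. Suppose that $G(\cdot,t)$ equals a fixed ground state of momentum different from $P(B)$ on a subinterval of $(0,\infty)$ of length $3\theta|t|$. For large $|t|$, we can choose $y_0$ so that the test function is supported in this subinterval and in $[M_0,\infty)$. The left side of \eqref{e:transport} is then one of finitely many nonzero numbers. This is impossible for large $|t|$. The same argument applies on $(-\infty,0)$ with $A$ in place of $B$.

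Step 1 produces only boundedly many intervals, so the exceptional set in (2) has measure at most $C\theta|t|+C$ for large $|t|$. Since $\theta$ is arbitrary, (2) follows. The convergence of $u^2/2$ follows from (2) and \eqref{e:avg}.
\end{proof}

\section{Proof of Theorem \ref{t:examples}}\label{s:ex}

\emph{(1)} After scaling, $F=u^3/6+\nu u^4/12$. The right side of \eqref{e:lower} is the mean of
\[
u^2\Big(1-\frac c2+\frac u6+\frac{\nu u^2}{12}\Big),
\]
which is nonnegative when $c\le2-1/(6\nu)$. Hence $c_M>-2$ if $\nu>1/24$. At $c=2$, the mean-zero function $v$ with $v'=a\cos y+a^2b\cos2y$ satisfies
\[
\av{\ell(v)}=\Big(\frac{9b^2}{16}+\frac b8+\frac\nu{32}\Big)a^4+\mathcal O(a^6).
\]
For $b=-1/9$ the coefficient is $\nu/32-1/144$, which is negative if $\nu<2/9$. Then $e(2)<0$, and so $c_M<2$. Thus $c_M$ is admissible. Its ground states include $0$ and, by Proposition \ref{p:finite}, a nonzero wave train. So $c_M$ is a Maxwell speed and $\mathcal B=\{0\}$.

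\emph{(2)} Testing with $\sin y$ gives an $\alpha_1$ for which $e(2)<0$. We restrict to $\alpha\in[0,\alpha_1]$, and choose $\delta_0$ such that $F(u)>0$ for $0<|u|\le\delta_0$ and all these $\alpha$. By \eqref{e:lower}, the following hold at $c=2$: every nonzero ground state has amplitude greater than $\delta_0$, and for $\alpha=0$ the only ground state is $0$. For $\alpha=\alpha_1$, on the other hand, $0$ is not a ground state.

Consider any sequence of ground states whose parameters $(c,\alpha)$ converge, with limiting speed at least $2$. Translate them so that $|A_n'|$ is maximal at $0$. By Lemma \ref{l:recog}, a subsequence converges to a ground state, and the amplitudes converge. It follows that for each $c>2$ close enough to $2$:
\begin{itemize}
\item no ground state has amplitude exactly $\delta_0$, for any $\alpha\in[0,\alpha_1]$;
\item all ground states have amplitude below $\delta_0$ when $\alpha=0$, and above $\delta_0$ when $\alpha=\alpha_1$.
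\end{itemize}
Fix such a $c$. The set of $\alpha$ having a ground state of amplitude at most $\delta_0$ is closed and nonempty, and so is the set of $\alpha$ having one of amplitude at least $\delta_0$. These sets cover $[0,\alpha_1]$, so they intersect. At a common point $\alpha>0$ there is one ground state on each side of $\delta_0$. As $c\downarrow2$, the amplitude and momentum of the smaller one tend to zero. The momentum of the larger one stays bounded below, by Lemma \ref{l:recog}. So $c$ is a Maxwell speed when it is close to $2$. All its ground states are nonzero, because $e(c)<0$. \qed

\section{Comments on the Modified Kawahara Equation}\label{s:kawa}

Whitham shocks were discovered in fifth order KdV equations. We now show that our results hold for
\begin{equation}\label{e:kawa}
u_t+(u^3+2u_{xx}+u_{xxxx})_x=0.
\end{equation}
Here the background level is a free parameter, so a single equation has a continuum of stable shocks. Put $u=\bar u+v$, $y=x-ct$ and $r=3\bar u^2-1-c$. Then $v_t+\E(v)_y=0$, where now
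\[
\E(v)=v''''+2v''+U'(v),\qquad U(v)=\tfrac12(1+r)v^2+\bar uv^3+\tfrac14v^4.
\]
We define $e=e(r)$ and the ground states from the density
\[
\ell(v)=\tfrac12(v'')^2+2vv''+(v')^2+U(v),
\]
and we set $P(A)=\frac12\av{A^2}$.

\begin{theorem}\label{t:kawa}
For each $\bar u$ with $3/38<\bar u^2\le1/2$, there is a speed $c$ at which the conclusions of Theorems \ref{t:train}--\ref{t:riemann} hold for \eqref{e:kawa}, with $v^2/2$ as the momentum density. In Theorem \ref{t:shock} we have $B=0$, so the shock joins a nonconstant wave train to the constant state $u=\bar u$.
\end{theorem}

\begin{proof}
\emph{The speed.} For periodic $v$,
\[
\av{\ell(v)}=\av{\tfrac12(v''+v)^2+\tfrac r2v^2+\bar uv^3+\tfrac14v^4}.
\]
So $e(r)$ is concave and nondecreasing, and it vanishes for $r\ge2\bar u^2$. At $r=0$, the function $v=a\cos y-a^2\bar u(\frac32+\frac16\cos2y)$ gives
\[
\av{\ell(v)}=\left(\tfrac3{32}-\tfrac{19}{16}\bar u^2\right)a^4+\mathcal O(a^5),
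\]
which is negative for small $a$. Hence $r_M=\min\{r:e(r)=0\}$ is positive, and we take $c=3\bar u^2-1-r_M$. For $r>0$ we have $U(v)>0$ for $v\ne0$, because $\bar u^2\le1/2$. Nonzero ground states are therefore nonconstant. The formula for $\av{\ell}$ also bounds $\max|A|$ below for them, locally uniformly in $r>0$.

\emph{The excess.} The bounds \eqref{e:coer} hold, and so does \eqref{e:lsc}, since the term $2vv''$ is weakly continuous. We use the reflection $v\mapsto v(-\cdot)$ and $\xi^*=(v,-v')$. The proofs of Lemmas \ref{l:bound} and \ref{l:pi} are unchanged, and now $\pi$ vanishes where $v'=0$. Critical points take over the role of zeros.

\emph{Lemma \ref{l:struct}.} The first integral is
\[
J=v'v'''-\tfrac12(v'')^2+(v')^2+U(v).
\]
The dilation argument gives $\av{(A'')^2-(A')^2}=0$, and hence $J=e$. Even reflection shows that a ground state is even about each critical point, so $(A'')^2=2(U(A)-e)$ there. If this vanished, we would have $A=A'=A''=A'''=0$ at that point, and $A\equiv0$. So the critical points of a nonzero ground state are nondegenerate. Its maximum $p$ determines it through the data $(p,0,-\sqrt{2(U(p)-e)},0)$, which replace \eqref{e:data}.

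\emph{Lemma \ref{l:recog}, for $r>0$.} If $v$ is monotone on a half-line, it tends to a constant $v_\infty$. In either case of the lemma $U(v_\infty)=e$, so $v_\infty=0$ and $e=0$. If $v$ is not identically zero, normalized translates of $v'$ converge to a nonzero solution of $h''''+2h''+(1+r)h=0$ of one sign. This is impossible, as there is no real characteristic root. So $v'$ changes sign twice, and the proof ends as before.

\emph{Proposition \ref{p:finite}.} The existence argument applies for $0<r<r_M$, and we let $r\uparrow r_M$. For finiteness, $\Sigma$ is the compact set of maxima of nonzero ground states, and $T(p)$ is the first positive critical point of $v_p$. The analytic function $v_p'''(T(p))$ vanishes identically near an accumulation point of $\Sigma$. There $\Theta'=(\ell-e-(v_p'')^2)T'=(J-e)T'=0$, and we conclude as before. Lemma \ref{l:small} and Section \ref{s:conn} use only the properties established so far.

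\emph{Dynamics.} For $v=V+z$, the relative energy
\[
\mathcal H_V(z)=\int\Big(\tfrac12(z'')^2-(z')^2+U(V+z)-U(V)-U'(V)z+\E(V)z\Big)dy
\]
is conserved, since $z_t=-\partial_y\,\delta\mathcal H_V/\delta z$. Integrating by parts as in Appendix \ref{s:cauchy},
\[
\Big|\frac d{dt}\|z\|^2\Big|\lesssim1+\|z\|^2+\|z\|_{L^3}^3,\qquad
\|z\|_{H^2}^2+\|z\|_{L^4}^4\lesssim1+|\mathcal H_V(z)|+\|z\|^2.
\]
So $\|z\|_{H^2}$, and with it $\|z\|_{W^{1,\infty}}$, is bounded on bounded time intervals. The local solutions given by the energy method are therefore global. The momentum law is
\[
\left(\tfrac12v^2\right)_t=(J-v\E(v))_y=\big(J_0+3(v'v'')'-(vv'')''\big)_y,
\]
\[
J_0=U-vU'+(v')^2-2vv''-\tfrac52(v'')^2.
\]
Here $J_0$ involves at most two derivatives, at most quadratically in $v''$, and it has mean $e$ on each ground state. The two remaining terms contribute $\mathcal O(\lambda^{-1})$ in Step 3 of the proof of Theorem \ref{t:riemann}. So Section \ref{s:proof} applies. Finally, the Whitham system now also contains conservation of mass. In the moving frame the fluxes of waves, mass and momentum equal $0$, $\E=0$ and $-e$ on both sides, so all three jump conditions hold.
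\end{proof}

\appendix
\section{The Cauchy Problem}\label{s:cauchy}

We prove Proposition \ref{p:cauchy}. Replacing $V$ by $V-\E(V)$ does not change the class $V+H^\infty$, and it changes the relative energy by a constant. After this replacement, $\E(V)=h'$ for some $h\in C_c^\infty(\R)$. Put $w=z_y$, $u=V'+w$ and $\mathcal N=W'(u)-W'(V')$. Then \eqref{e:v} becomes
\begin{equation}\label{e:z}
z_t=(\partial_y^3+\partial_y^{-1})z-\mathcal N+h.
\end{equation}
This is understood through Duhamel's formula, since the Fourier multiplier $\partial_y^3+\partial_y^{-1}$ generates a unitary group on every $H^s$. The term $\mathcal N$ is of first order. The standard energy method (see \cite{Ka}) gives a unique local solution in $H^\infty$, with
\[
\Big|\frac d{dt}\|z\|_{H^s}^2\Big|\le C_s\big(\|z\|_{W^{2,\infty}}\big)\big(1+\|z\|_{H^s}^2\big)
\]
for integers $s\ge3$. It remains to prove conservation and to bound $\|z\|_{H^3}$ on bounded time intervals.

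\emph{Conservation.} By unitarity, $\frac d{dt}\frac12\|z\|^2=\int z(h-\mathcal N)$. Also $w_t=z''''-\mathcal N_y+z+h'$. Writing $\int\E(V)z=-\int hw$, we see that the remaining terms of \eqref{e:H} have time derivative
\[
\int(\mathcal N-z'''-h)\,w_t\,dy=\int(\mathcal N-h)\,z\,dy.
\]
The two contributions cancel.

\emph{The $H^2$ bound.} Integration by parts gives
\[
\frac d{dt}\tfrac12\|w\|^2=-\int V''\big(\mathcal N-W''(V')w\big)dy+\int wh'\,dy=\mathcal O\big(1+\|w\|^2+\|w\|_{L^d}^d\big).
\]
Since $W$ has even degree $d$ and positive leading coefficient, \eqref{e:H} gives
\[
\|z\|_{H^2}^2+\|w\|_{L^d}^d\lesssim1+|\mathcal H_V(z)|+\|w\|^2.
\]
By Gronwall's inequality, $\|z\|_{H^2}$ is bounded on bounded time intervals. So are $\|u\|_{L^\infty}$ and $\|v\|_{L^\infty}$.

\emph{The $H^3$ bound.} We use a modified energy as in \cite{Ka}. Put $p=w_y$ and $a=W''(u)$. Then
\[
p_t=p_{yyy}-(ap)_y+q,\qquad q=w+h''-\big((W''(u)-W''(V'))V''\big)_y.
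\]
On a bounded time interval, $\|p\|\lesssim1$ and $\|p\|_{L^\infty}^2\lesssim\|p_y\|$. Hence $\|q\|\lesssim1$ and $\|q_y\|\lesssim1+\|p_y\|$. Moreover,
\[
a_{yy}\,pp_y=a_yp_y^2+\mathcal O\big(p_y^2+(1+p^2)|pp_y|\big),\qquad
|a_t-a_{yyy}|\lesssim(1+|p|)(1+p^2+|p_y|),
\]
where the second bound uses $u_t-u_{yyy}=v-au_y$. It follows that
\begin{align*}
\frac d{dt}\int\tfrac12p_y^2&=-\tfrac32\int a_yp_y^2-\int a_{yy}pp_y+\int p_yq_y=-\tfrac52\int a_yp_y^2+\mathcal O(1+\|p_y\|^2),\\
\frac d{dt}\int ap^2&=3\int a_yp_y^2+\int(a_t-a_{yyy})p^2+2\int apq=3\int a_yp_y^2+\mathcal O(1+\|p_y\|^2).
\end{align*}
The leading terms cancel in the derivative of $\int(\frac12p_y^2+\frac56ap^2)$. Since $\int ap^2$ is bounded, Gronwall's inequality bounds $\|p_y\|=\|z'''\|$. \qed

\end{document}
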